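\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Finite-time Identification of Non-explosive Linear Systems\\
Least Squares Attains the Gramian Rate without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jedra and Proutiere proved that the Ordinary Least Squares (OLS) estimator identifies a stable linear system at the rate set by its controllability gramians, after a burn-in time that can diverge near the stability boundary. We replace this burn-in by one that does not depend on the system. For every $d\times d$ matrix of spectral radius at most one, OLS is $(\varepsilon,\delta)$-PAC once the gramian condition holds and the trajectory has length of order $(d^2+\log(1/\delta))/\varepsilon$. No logarithmic factor is lost. For $\delta\le e^{-d}$ and long trajectories, we show that no estimator can improve either condition, even when the noise is standard Gaussian. The analysis rests on a self-normalized estimate for the covariates matrix that remains valid when this matrix does not concentrate.
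\end{abstract}

\section{Introduction}

We consider the estimation of $A\in\R^{d\times d}$ from the states $x_1,\dots,x_{t+1}$ of the system
\[
x_0=0,\qquad x_{s+1}=Ax_s+\eta_{s+1},
\]
driven by isotropic sub-gaussian noise. An estimator $\hat A$ is $(\varepsilon,\delta)$-PAC if $\PP(\|\hat A-A\|>\varepsilon)\le\delta$. Write
\[
\Gamma_s=\sum_{j=0}^sA^j(A^j)^\top,\qquad G_t=\sum_{s=0}^{t-1}\Gamma_s,\qquad D=d+\log(1/\delta).
\]
The main theorem of \cite{JP20} states that, if $\rho(A)<1$, the OLS estimator $A_t$ is $(\varepsilon,\delta)$-PAC when
\begin{equation}\label{eq:old}
\lambda_{\min}(G_t)\gtrsim\max\{\varepsilon^{-2},\|\Gamma\|^2\}\,D,
\end{equation}
where $\Gamma$ is the block Toeplitz matrix that maps the noise to the states. The term $\varepsilon^{-2}$ matches known lower bounds. The term $\|\Gamma\|^2$ is a mixing requirement, and one slow mode makes it arbitrarily large. For $A=\diag(a,0,\dots,0)$ with $0<a<1$, it asks for $t\gtrsim D/(1-a)^2$.

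We prove that for every $A$ with $\rho(A)\le1$ and every $\varepsilon\le1$, it suffices that
\begin{equation}\label{eq:new}
\lambda_{\min}(G_t)\gtrsim\frac{D}{\varepsilon^2}\qquad\text{and}\qquad t\gtrsim\frac{d^2+\log(1/\delta)}{\varepsilon}.
\end{equation}
In terms of the error, once $t\gtrsim d^2+\log(1/\delta)$, we have with probability at least $1-\delta$
\begin{equation}\label{eq:rate}
\|A_t-A\|\lesssim\sqrt{\frac{d+\log(1/\delta)}{\lambda_{\min}(G_t)}}+\frac{d^2+\log(1/\delta)}{t}.
\end{equation}
The implied constants depend only on the sub-gaussian norm of the noise. The full theorem replaces $d^2$ by a quantity that adapts to $A$, and it also recovers \eqref{eq:old}.

One might hope that the first term of \eqref{eq:rate} suffices on its own. We show that this is false for every estimator. When $\delta\le e^{-d}$ and $t\gtrsim\max\{d^3,\log(1/\delta)\}$, the whole of \eqref{eq:rate} is the minimax rate over the stable systems with a prescribed lower bound on $\lambda_{\min}(G_t)$, for a wide range of such bounds. We do not prove that $d^2$ is necessary for larger $\delta$ or smaller $t$, and we do not claim that the second term is sharp for each individual $A$.

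\medskip\noindent{\bf Notations.} The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ is the Frobenius norm. Constants $c,C>0$ are universal, $C_K$ depends only on $K$, and all may change between occurrences. We set
\[
X^\top=(x_1,\dots,x_t),\quad E^\top=(\eta_2,\dots,\eta_{t+1}),\quad V=X^\top X,\quad \Sigma_n=\Gamma_{n-1}=\E x_nx_n^\top,
\]
and $\xi^\top=(\eta_1^\top,\dots,\eta_t^\top)$. The symbol $\int$ denotes the average over the unit circle.

For a power series $F(z)=\sum_{j\ge0}F_jz^j$ with real matrix coefficients, $T(F)$ is the lower triangular block Toeplitz matrix with blocks $F_{s-l}$, $1\le l\le s\le t$. Thus $\Gamma=T((I-zA)^{-1})$. We have $T(FF')=T(F)T(F')$ and $\|T(F)\|\le\|F\|_\infty:=\sup_{|z|<1}\|F(z)\|$. If $F$ has one row, then $\|T(F)\|_F^2\le t\|F\|_2^2$, where $\|F\|_2^2=\int\|F\|^2$. Finally, $f_\theta(z)=\theta^\top(I-zA)^{-1}$, so that $X\theta=T(f_\theta)\xi$.

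\section{Related work}

Simchowitz et al.\ \cite[Theorem 2.1]{SMTJR} cover $\rho(A)\le1$ without mixing. Their error bound has order
\[
\sqrt{\frac{N'}{t\,\lambda_{\min}(\Gamma_m)}},\qquad N'=d\log(d/\delta)+\log\det(\Gamma_t\Gamma_m^{-1}),\qquad m\le ct/N'.
\]
Theorem \ref{th:main} below is never worse, up to constants, since for such $m$ we have $\kappa_t+D\lesssim N'$ and $\lambda_{\min}(\Gamma_m)\le m+1$. It can be much better. If $A$ is the direct sum of the scalar $0$ and a Jordan block with eigenvalue $1$, their bound is at least of order $d/\sqrt t$ for large $t$, whereas \eqref{eq:rate} has order $\sqrt{d/t}$. Sarkar and Rakhlin \cite{SR} also treat explosive systems, with logarithmic losses. See \cite{TZMP} for a survey.

The closest work is \cite{JP20}, with its journal version \cite{JP23} and the lower bounds of \cite{JP19}. Its upper bound shows that $XG_t^{-1/2}$ is an approximate isometry, using the Hanson--Wright inequality and nets. We use the same two tools, but the isometry itself fails near unit roots. Zhou and Tu \cite{ZT} obtain bounds in expectation for anisotropic noise, which we do not consider. They split the error into a linear martingale term and a remainder, as we do. For a single trajectory, they assume $\rho(A)<1$ and control the remainder through an approximate isometry.

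Several ingredients have earlier sources. One-sided bounds that exploit causality appear in \cite{SMTJR,Z}. Truncation by an outer function is a device from Hardy space theory, due to Bourgain and Kislyakov; see \cite{Ki}. Lemma \ref{lem:dual} is the classical backward innovation identity of stochastic realization theory \cite{LP}. Our lower bound was suggested by the inconsistency of OLS under repeated explosive roots \cite{PM,SR}.

\section{Main result}

As in \cite{JP20}, the noise vectors are i.i.d., with independent, centered, unit-variance coordinates of $\psi_2$-norm at most $K$. In particular $K\ge1$. When $V$ is invertible, the OLS error is $A_t-A=E^\top XV^{-1}$.

Let $\gamma=\sup_s\lambda_{\min}(\Gamma_s)\in[1,\infty]$, and note that $t\gamma\ge\lambda_{\min}(G_t)$. For $t\ge2$, $k=\lfloor t/2\rfloor$ and $p\ge0$, define
\[
W_+=\sum_{j<t}\Big(1+\frac{jd}t\Big)^2A^j(A^j)^\top,\qquad W_p=\sum_{j<k}e^{-pjd/t}A^j(A^j)^\top,\qquad \kappa_t=\log\frac{\det W_+}{\det W_1}.
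\]
The number $\kappa_t\ge0$ measures how much the gramian still grows after time $t/d$.

\begin{theorem}[OLS performance]\label{th:main}
Let $\rho(A)\le1$ and $0<\delta<1$. If $t\ge C_K(\kappa_t+D)$, then with probability at least $1-\delta$,
\[
\|A_t-A\|\le CK^2\sqrt{\frac{D}{t\gamma}}+C_K\,\frac{\kappa_t+D}{t}.
\]
\end{theorem}

\begin{proposition}\label{prop:kappa}
Let $\rho(A)\le1$ and $t\ge2d$.
\begin{enumerate}
\item[(i)] We always have $\kappa_t\le Cd^2$.
\item[(ii)] If $S^{-1}AS$ is diagonal, then $\kappa_t\le Cd\log(2d\|S\|\|S^{-1}\|)$.
\item[(iii)] If $\lambda_{\min}(G_t)\ge M\|\Gamma\|^2D$ with $M\ge6$, then $\kappa_t\le2d$, $t\ge MD$ and $D/t\le\sqrt{D/\lambda_{\min}(G_t)}$.
\end{enumerate}
\end{proposition}

Part (i) gives \eqref{eq:new} and \eqref{eq:rate}, with the constant $CK^4$ in the gramian condition. Part (iii) shows that Theorem \ref{th:main} contains the theorem of \cite{JP20}, up to the dependence of the constant on $K$.

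The next two results concern standard Gaussian noise. Here \emph{stable} means $\rho(A)<1$.

\begin{theorem}[Optimality]\label{th:lower}
Let $d\ge2$, $\delta\le e^{-d}$, $t\ge\max\{d^3,\log(1/\delta)\}$ and $2t\le\lambda\le ct^2/d^2$. For every estimator $\hat A$, there is a stable $A$ with $\lambda_{\min}(G_t)\ge\lambda$ such that
\[
\PP\bigg(\|\hat A-A\|>c\sqrt{\frac D\lambda}+c\,\frac{d^2+\log(1/\delta)}t\bigg)>\delta .
\]
\end{theorem}

For $\delta=e^{-d}$ and $\lambda=ct^2/d^2$, the two terms have orders $d^{3/2}/t$ and $d^2/t$. So no estimator attains the gramian rate alone on all stable systems.

\begin{proposition}\label{prop:local}
Let $A$ be stable, $\delta\le1/4$ and $\varepsilon\le1/(20\gamma)$. If an estimator is $(\varepsilon,\delta)$-PAC at time $t$ for all stable matrices within $5\varepsilon$ of $A$, then $t\gamma\ge cD/\varepsilon^2$.
\end{proposition}

This is a problem-specific bound in the style of \cite{JP19,JP23}, included for its explicit range of $\varepsilon$. Together with Theorem \ref{th:main}, it shows that OLS has the optimal sample complexity $D/(\gamma\varepsilon^2)$ at every stable $A$ once $\varepsilon\le1/(20d\gamma)$. We have $\gamma\le1/(1-|\mu|^2)$ for every eigenvalue $\mu$ of $A$, so this range is controlled by the fastest mode. The range $\varepsilon\lesssim1/\sum_j\|A^j\|$ of \cite{JP20} shrinks with the slowest mode.

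\section{Spectrum of the Covariates Matrix}

In this section $A$ is stable, $P=\sum_{j\ge0}A^j(A^j)^\top$ and $Q=P^{-1}$. Thus $\|Q\|=1/\gamma$. The following result replaces the approximate isometry of \cite{JP20}.

\begin{theorem}\label{th:cov}
Let $C_K(\kappa_t+D)\le N\le t$ and $\beta=e^{-N/(2t)}$. With probability at least $1-\delta/2$, we have $V\succeq tI/32$ and
\[
\|V^{-1/2}X^\top E\|\le CK^2\sqrt N,\qquad \|V^{-1/2}(VQ-\beta tI)\|\le CK^2\sqrt N .
\]
\end{theorem}

We normalize directions by an entropy rate rather than by a variance. Set
\[
h(\theta)=\int\log(1+\|f_\theta\|^2),\qquad\Theta=\{\theta\in\R^d:h(\theta)=N/t\}.
\]
The set $\Theta$ is compact and meets every ray from the origin exactly once. We first treat a fixed $\theta\in\Theta$, and then pass to a net.

\subsection{Hanson--Wright inequality and a bounded filter}

We use the Hanson--Wright inequality \cite{RV} in the following form. Let $\xi$ have independent, centered, unit-variance coordinates of $\psi_2$-norm at most $K$. For fixed matrices $M,B$ and $x>0$, each of
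\begin{align}
|\xi^\top M\xi-\tr M|&\le CK^2(\|M\|_F\sqrt x+\|M\|x),\label{eq:hw}\\
\|B\xi\|&\le CK(\|B\|_F+\|B\|\sqrt x)\label{eq:hw2}
\end{align}
holds with probability at least $1-2e^{-x}$.

The operator norm of $T(f_w)$ can be arbitrarily large for a unit vector $w$. It is, however, always bounded for the vectors $w=Qv$, and these are the ones that enter the OLS error.

\begin{lemma}\label{lem:dual}
Let $\|v\|=1$, $w=Qv$ and $b=v^\top-f_w$. Then $\|b\|_\infty\le1$, $\|f_w\|_\infty\le2$ and $\|f_w\|_2^2\le1/\gamma$. For every $\theta$, the function $f_\theta b^*$ on the unit circle has only strictly negative Fourier modes.
\end{lemma}

\begin{proof}
Let $|z|=1$ and $R=(I-zA)^{-1}$. The equation $P-APA^\top=I$ gives $RR^*=RP+PR^*-P$. Therefore
\[
(I-QR)(I-QR)^*=I-Q,\qquad R(I-QR)^*=-P(R^*-I)Q .
\]
Since $b=v^\top(I-QR)$, the first identity bounds $b$ and hence $f_w$. The second gives the claim on Fourier modes. Finally, $\|f_w\|_2^2=w^\top Pw=v^\top Qv$.
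\end{proof}

\subsection{The lower tail in one direction}

Let $T_n$ be the matrix $T(f_\theta)$ for the horizon $n$. Put $\Lambda_n=\log\det(I+T_n^\top T_n)$ and $\Lambda_0=0$. The next lemma is proved in Appendix \ref{app:det}.

\begin{lemma}\label{lem:det}
We have $\Lambda_{n+1}-\Lambda_n\le h(\theta)$ for all $n\ge0$, and $\Lambda_t\ge th(\theta)/2-\kappa_t$.
\end{lemma}

\begin{lemma}\label{lem:small}
Let $4\kappa_t\le N\le t$ and $\theta\in\Theta$. Then $\PP(\|X\theta\|^2<N/8)\le3e^{-c_1N}$, where $c_1=c/K^4\le1$.
\end{lemma}

\begin{proof}
Write $I+T_t^\top T_t=R^\top R$, with $R$ lower triangular and with positive diagonal entries $r_i$. Each $r_i^2$ is a ratio of two consecutive trailing principal minors. It is thus a Schur complement in a matrix that dominates $I$, and $r_i\ge1$.

The trailing submatrix that corresponds to the last $n$ noise vectors is $I+T_n^\top T_n$. Hence the product of the $r_i^2$ over the coordinates of $\eta_{t-n}$ equals $e^{\Lambda_{n+1}-\Lambda_n}\le e$. It follows that
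\[
1\le r_i\le2,\qquad s:=\sum_i(r_i^2-1)\ge\Lambda_t\ge N/4 .
\]

We have $(R\xi)_i=r_i\xi_i+m_i$, where $m_i$ depends only on the scalar coordinates $\xi_j$ with $j<i$. So
\[
\|X\theta\|^2=\|R\xi\|^2-\|\xi\|^2=\underbrace{\sum_i(r_i^2-1)\xi_i^2}_{S_1}+\underbrace{\sum_i(2r_im_i\xi_i+m_i^2)}_{S_2}.
\]
By \eqref{eq:hw}, $\PP(S_1<3s/4)\le2e^{-cs/K^4}$. Since $\E e^{a\xi_i}\le e^{CK^2a^2}$ for all real $a$, successive conditioning gives $\E e^{-cS_2/K^2}\le1$ for a small $c$. Hence $\PP(S_2<-s/4)\le e^{-cs/(4K^2)}$. Outside these two events, $\|X\theta\|^2\ge s/2\ge N/8$.
\end{proof}

\subsection{Truncation by an outer function}

\begin{lemma}\label{lem:trunc}
Let $d\le N\le t$, $\theta\in\Theta$ and $\|v\|=1$. Each of the quantities
\[
|\theta^\top X^\top Ev|\qquad\text{and}\qquad|\theta^\top(VQ-\beta tI)v|
\]
is at most $CK^2(N+\sqrt N\|X\theta\|)$ with probability at least $1-4e^{-N}$.
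\end{lemma}

\begin{proof}
\textbf{Step 1} (Splitting $X\theta$). Let $h=N/t$. Let $\psi$ be the outer function with $|\psi|^2=(1+\|f_\theta\|^2)^{-1}$ on the unit circle and $\psi(0)>0$. It has real coefficients, $\|\psi\|_\infty\le1$, and $\psi(0)=e^{-h/2}=\beta$. With $g=\psi f_\theta$, we have
\begin{equation}\label{eq:trunc}
\|g\|_\infty\le1,\qquad\|g\|_2^2\le h,\qquad\|1-\psi\|_2^2\le2(1-\beta)\le h .
\end{equation}
The middle bound uses $x/(1+x)\le\log(1+x)$. Since $f_\theta=g+(1-\psi)f_\theta$,
\[
X\theta=T(g)\xi+T(1-\psi)X\theta .
\]

\textbf{Step 2} (Concentration). Let $Y$ be either $Ev$ or $XQv$. Append $\eta_{t+1}$ to $\xi$, and pad $T(g)$ with zeros. By Lemma \ref{lem:dual}, $Y=U\xi$ for a fixed matrix $U$ with $\|U\|\le2$. Now
\[
\langle X\theta,Y\rangle=\xi^\top T(g)^\top U\xi+\langle X\theta,T(1-\psi)^\top U\xi\rangle .
\]
By \eqref{eq:trunc}, both $T(g)^\top U$ and $T(1-\psi)^\top U$ have operator norm at most $4$ and Frobenius norm at most $2\sqrt N$. Apply \eqref{eq:hw} and \eqref{eq:hw2} with $x=N$. With probability at least $1-4e^{-N}$,
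\[
|\langle X\theta,Y\rangle-\E\langle T(g)\xi,Y\rangle|\le CK^2(N+\sqrt N\|X\theta\|).
\]
For $Y=Ev$, the expectation vanishes by causality. This proves the first claim.

\textbf{Step 3} (The expectation for $Y=Xw$, $w=Qv$). Let $H(F)$ be the Hankel operator with blocks $F_{s-l}$, where $1\le s\le t$ and $l\le0$. Then $\|H(F)\|\le\|F\|_\infty$, and
\[
\E\langle T(g)\xi,Xw\rangle=\tr T(g)T(f_w)^\top=t\int gf_w^*-\tr H(g)H(f_w)^\top .
\]
The operator $H(f_w)$ factors through the state at time $0$, so its rank is at most $d$. The last trace is therefore at most $2d$ in absolute value.

By Lemma \ref{lem:dual}, $\int\bar\psi f_\theta b^*=0$. Consequently
\[
\int gf_w^*=\int\psi f_\theta v-\int\psi f_\theta b^*=\beta\,\theta^\top v-\int(\psi-\bar\psi)f_\theta b^* .
\]
The identity $\operatorname{Im}\psi=\operatorname{Im}(\psi(1-\bar\psi))$ gives $|\psi-\bar\psi|\le2|\psi||1-\psi|$. So the last integral has modulus at most $2\|g\|_2\|1-\psi\|_2\le2h$. The expectation is thus within $2N+2d$ of $\beta t\,\theta^\top v$. Since $\langle X\theta,Xw\rangle=\theta^\top VQv$, the second claim follows.
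\end{proof}

\subsection{Proof of Theorem \ref{th:cov}}

Write $\|\theta\|_W^2=\theta^\top W\theta$. Recall that the unit sphere has an $\epsilon$-net with at most $(1+2/\epsilon)^d$ points \cite[Chapter 4]{V}.

\medskip\noindent
\textbf{Step 1} (An upper bound on $V$). We have $\|T(f_\theta)\|_F\le\sqrt t\,\|\theta\|_{W_+}$. By Cauchy--Schwarz,
\[
\|T(f_\theta)\|\le\sum_{j<t}\|\theta^\top A^j\|\le\sqrt{2t/d}\,\|\theta\|_{W_+}.
\]
Apply \eqref{eq:hw2} with $x=CD$ on a $1/2$-net of the unit sphere of $\|\cdot\|_{W_+}$. With probability at least $1-\delta/4$,
\begin{equation}\label{eq:upper}
\|X\theta\|\le B\|\theta\|_{W_+}\quad\text{for all }\theta,\qquad B=CK\sqrt{tD/d}.
\end{equation}

\noindent
\textbf{Step 2} (The size of $\Theta$). Let $\theta\in\Theta$, $h=N/t\le1$, $p=8/c_1$ and $r=e^{-pd/(2t)}$. The function $\log(1+\|f_\theta\|^2)$ is subharmonic and nonnegative. Its average on $|z|=r$ is therefore at most $h$. By the Poisson formula, its maximum there is at most
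\[
\frac{1+r}{1-r}\,h\le1+\frac{4N}{pd}.
\]
Using $x\le(1+x)\log(1+x)$ and Parseval's identity, we obtain
\[
\|\theta\|_{W_p}^2\le\int\|f_\theta(rz)\|^2\le\frac Nt\,e^{1+4N/(pd)}=:R^2 .
\]
By the Cauchy--Binet formula, $\det W_q$ is a nonnegative combination of exponentials in $q$. Hence $q\mapsto\log\det W_q$ is convex. As $W_0\preceq W_+$, this gives $\log(\det W_+/\det W_p)\le p\kappa_t$.

Let $\varrho=\sqrt{N/128}/B$, and let $\mathcal N$ be a maximal $\varrho$-separated subset of $\Theta$ for $\|\cdot\|_{W_+}$. The $W_+$-balls of radius $\varrho/2$ around its points have disjoint interiors. They lie in the $W_p$-ball of radius $R+\varrho/2$. Comparing volumes,
\[
\log|\mathcal N|\le d\log(1+2R/\varrho)+\frac{p\kappa_t}2\le\frac{2N}p+CKD+\frac{p\kappa_t}2\le\frac{c_1N}2,
\]
provided the constant in $N\ge C_K(\kappa_t+D)$ is large enough.

\medskip\noindent
\textbf{Step 3} ($\epsilon$-net argument). Apply Lemmas \ref{lem:small} and \ref{lem:trunc} to all $\theta'\in\mathcal N$ and all $v$ in a $1/2$-net of the unit sphere. The total failure probability is at most $11\cdot5^de^{-c_1N/2}\le\delta/4$. Assume that all these bounds hold, together with \eqref{eq:upper}.

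Let $\ell(\theta)$ be one of the linear forms $\theta^\top X^\top Ev$ and $\theta^\top(VQ-\beta tI)v$, with $v$ in the net. For $\theta'\in\mathcal N$, we have $\|X\theta'\|\ge\sqrt{N/8}$, and hence $|\ell(\theta')|\le CK^2\sqrt N\|X\theta'\|$. Every $\theta\in\Theta$ has a neighbor $\theta'\in\mathcal N$ with
\[
\|X(\theta-\theta')\|\le B\varrho\le\tfrac14\|X\theta'\|,\qquad\text{so that}\qquad\|X\theta\|\ge\tfrac34\|X\theta'\|.
\]
Subharmonicity at $z=0$ gives $\|\theta\|^2\le e^h-1\le2N/t$. Since $\|X\theta\|^2\ge9N/128$ and $\Theta$ meets every ray, $V\succeq tI/32$.

In particular, $m=\sup_{\theta\in\Theta}|\ell(\theta)|/\|X\theta\|$ is finite, and $|\ell(\theta)|\le m\|X\theta\|$ on all of $\R^d$. Writing $\ell(\theta)=\ell(\theta')+\ell(\theta-\theta')$ gives $m\le\frac43CK^2\sqrt N+\frac13m$. Thus $m\le2CK^2\sqrt N$. Passing from the net of vectors $v$ to the sphere costs another factor $2$. \qed

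\section{Proof of Theorem \ref{th:main}}

Suppose first that $A$ is stable, and let $N$ be as in Theorem \ref{th:cov}. When $V$ is invertible,
\begin{equation}\label{eq:decomp}
\beta t\,(A_t-A)=E^\top XQ-\big(E^\top XV^{-1/2}\big)\big(V^{-1/2}(VQ-\beta tI)\big).
\end{equation}

\subsection{Upper bounds on the two terms}

By Theorem \ref{th:cov}, with probability at least $1-\delta/2$, we have $V\succeq tI/32$ and the second term has norm at most $CK^4N$.

For unit vectors $u,v$, the variable $u^\top E^\top XQv=\langle Eu,T(f_{Qv})\xi\rangle$ is a centered quadratic form in the noise. By Lemma \ref{lem:dual}, its matrix has operator norm at most $2$ and Frobenius norm at most $\sqrt{t/\gamma}$. Apply \eqref{eq:hw} with $x=CD$ on a pair of $1/4$-nets. With probability at least $1-\delta/2$,
\[
\|E^\top XQ\|\le CK^2\big(\sqrt{tD/\gamma}+D\big).
\]

\subsection{Concluding steps}

Since $\beta\ge e^{-1/2}$, identity \eqref{eq:decomp} shows that with probability at least $1-\delta$,
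\begin{equation}\label{eq:final}
V\succeq tI/32\qquad\text{and}\qquad\|A_t-A\|\le CK^2\sqrt{D/(t\gamma)}+CK^4N/t .
\end{equation}
This proves the theorem for stable $A$.

Now let $\rho(A)=1$. Take $N$ equal to twice the threshold of Theorem \ref{th:cov}, and fix $\gamma'<\gamma$. For $a<1$ close to $1$, the matrix $aA$ satisfies the hypothesis of that theorem and has $\gamma(aA)\ge\gamma'$. So \eqref{eq:final} holds for $aA$, with $\gamma'$ in place of $\gamma$. Drive all these systems by the same noise, and let $a\uparrow1$ along a sequence. With probability at least $1-\delta$, the event occurs infinitely often. Its inequalities then pass to the limit, because $V$ stays uniformly invertible. Finally let $\gamma'\uparrow\gamma$. \qed

\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app:det}

The statement is deterministic, so we may take the noise to be Gaussian. Let $y_s=\theta^\top x_s+\nu_s$, with independent standard Gaussian variables $\nu_s$. Then $\Lambda_n=\log\det\Cov(y_1,\dots,y_n)$. The stationary version $(\tilde y_s)_{s\in\mathbb Z}$ has spectral density $1+\|f_\theta\|^2$ with respect to the normalized measure on the circle. By the Kolmogorov--Szeg\H{o} formula \cite[Section 5.8]{BD}, its one-step prediction variance given the infinite past is $e^h$, where $h=h(\theta)$.

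The number $e^{\Lambda_{n+1}-\Lambda_n}$ is the variance of $\tilde y_{n+1}$ given $\tilde y_1,\dots,\tilde y_n$ and all the noise up to time $0$. These variables determine the infinite past of $\tilde y_{n+1}$. This proves the first claim.

The covariance of $(\tilde y_1,\dots,\tilde y_n)$ has log-determinant at least $nh$. It exceeds the covariance of $(y_1,\dots,y_n)$ by a positive semidefinite matrix of rank at most $d$ and norm at most $\|f_\theta\|_\infty^2$. Hence $\Lambda_n\ge nh-d\log(1+\|f_\theta\|_\infty^2)$.

For $n\ge1$, define $J_n=\log\det\Cov(y_1,\dots,y_n,x_n)$. Conditioning further on $x_{n-1}$ shows that $\Cov(x_n\mid y_1,\dots,y_n)\succeq(I+\theta\theta^\top)^{-1}$. So $\liminf J_n/n\ge h$. Put $Z_n=(y_2,\dots,y_{n+1},x_{n+1})$. By time invariance, $J_n=\log\det\Cov(Z_n\mid x_1,y_1)$. Therefore
\[
J_{n+1}-J_n=\log\Var(y_1)+2\,\mathrm I(x_1;Z_n\mid y_1),
\]
where $\mathrm I$ denotes mutual information. The vector $Z_{n+1}$ is a function of $Z_n$ and fresh noise. By data processing, these increments are nonincreasing, so each is at least $h$.

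Fischer's inequality gives $J_t\le\Lambda_t+\log\det\Sigma_t$. Also $J_k\ge\log\det\Sigma_k$, since $\Cov(y_1,\dots,y_k\mid x_k)\succeq I$. Hence
\[
\Lambda_t\ge(t-k)h-\log\frac{\det\Sigma_t}{\det\Sigma_k}\ge\frac{th}2-\kappa_t,
\]
because $\Sigma_t\preceq W_+$ and $W_1\preceq\Sigma_k$. \qed

\section{Proof of Proposition \ref{prop:kappa}}

(i) We have $W_+\preceq(1+d)^2\Sigma_t$ and $W_1\succeq e^{-d/2}\Sigma_k$. It suffices to show that $\Sigma_t\preceq9^{4d}\Sigma_k$. Let $m=\lfloor k/d\rfloor\ge1$, so that $t\le4md$. Let $B=A^m$, with eigenvalues $\mu_1,\dots,\mu_d$ in the closed unit disc. Newton interpolation and the Cayley--Hamilton theorem give
\[
B^j=\sum_{i<d}a_{ji}\prod_{l\le i}(B-\mu_lI).
\]
Here $a_{ji}$ is the complete homogeneous symmetric polynomial of degree $j-i$ in $\mu_1,\dots,\mu_{i+1}$, and is zero if $i>j$. Thus $|a_{ji}|\le\binom ji$. So $B^j$ is a combination of $I,B,\dots,B^{d-1}$ whose coefficients have total modulus at most $\sum_i\binom ji2^i\le3^j$. It follows that $B^j\Sigma_m(B^j)^\top\preceq9^j\Sigma_{md}\preceq9^j\Sigma_k$. Now sum over $j<4d$.

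(ii) Let $m=\lceil t/(3d)\rceil\le k$. Then $W_1\succeq e^{-1}\Sigma_m$. For $|\mu|\le1$, we have $\sum_{j<t}|\mu|^{2j}\le3d\sum_{j<m}|\mu|^{2j}$. Diagonalizing gives $\Sigma_t\preceq3d\|S\|^2\|S^{-1}\|^2\Sigma_m$, and the claim follows.

(iii) Let $J=\|\Gamma\|\ge1$, and let $\mu$ be an eigenvalue of $A$. Testing $G_t$ and $\Gamma$ on a left eigenvector gives
\[
\lambda_{\min}(G_t)\le\sum_{j<t}(t-j)|\mu|^{j}\le t\,\big\|T\big((1-|\mu|z)^{-1}\big)\big\|\le tJ .
\]
The hypothesis then yields $t\ge MJD$ and $\lambda_{\min}(G_t)\le t^2/D$. These are the last two claims.

Put $a_j=\theta^\top A^j$. Since $(a_{t-1},\dots,a_0)\Gamma=(ta_{t-1},\dots,2a_1,a_0)$, we have $\sum_{j<t}j^2\|a_j\|^2\le J^2\sum_{j<t}\|a_j\|^2$. Also $e^{-jd/t}\mathbf 1_{j<k}\ge1-3jd/t$. By Cauchy--Schwarz,
\[
W_+\preceq(1+Jd/t)^2\Sigma_t,\qquad W_1\succeq(1-3Jd/t)\Sigma_t .
\]
As $Jd/t\le1/6$, we get $\kappa_t\le2d$. \qed

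\section{Proofs of the lower bounds}

For standard Gaussian noise, $\KL(\PP_A\|\PP_B)=\frac12\tr\big((A-B)G_t(A)(A-B)^\top\big)$. For any event $\mathcal E$, data processing gives
\begin{equation}\label{eq:kl}
\KL(\PP_A\|\PP_B)\ge\PP_A(\mathcal E)\log(1/\PP_B(\mathcal E))-\log2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:local}}

Let $v$ be a unit vector with $Pv=\gamma v$. By Lemma \ref{lem:dual}, $\|f_v\|_\infty\le2\gamma$. Let $A_u=A+5\varepsilon uv^\top$, where $u$ ranges over a $1/2$-separated set of $2^d$ points in the unit ball. The function $q=1-5\varepsilon zf_vu$ has modulus at least $1/2$ on the closed unit disc, and
\[
\det(I-zA_u)=q\det(I-zA),\qquad v^\top(I-zA_u)^{-1}=f_v/q .
\]
So $A_u$ is stable and $v^\top G_t(A_u)v\le4t\gamma$. All pairwise divergences are thus at most $200\varepsilon^2t\gamma$.

The events $\mathcal E_u=\{\|\hat A-A_u\|\le\varepsilon\}$ are disjoint. For a fixed $u'$, some $u\ne u'$ therefore has $\PP_{A_{u'}}(\mathcal E_u)\le\delta/(2^d-1)$. Then \eqref{eq:kl} gives $200\varepsilon^2t\gamma\ge\frac34\log((2^d-1)/\delta)-\log2\ge cD$. \qed

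\subsection{Proof of Theorem \ref{th:lower}: two rotations}

Put $L=\log(1/\delta)\ge d\ge2$. It suffices to prove the bound separately for each of the terms $\sqrt{L/\lambda}$, $L/t$ and $d^2/t$.

Let $A_\pm=a\diag(O_{\pm\phi},I_{d-2})$, where $O_\phi$ is the planar rotation by $\phi$ and $a<1$. Suppose that some $A_0$ has $\KL(\PP_{A_0}\|\PP_{A_\pm})\le L/10$ for both signs. One of the two events $\{\|\hat A-A_\pm\|\ge\frac12\|A_+-A_-\|\}$ has $\PP_{A_0}$-probability at least $1/2$. By \eqref{eq:kl}, its probability under the corresponding matrix $A_\pm$ is at least $\frac14e^{-L/5}>\delta$.

For the first term, choose $a$ with $G_t(A_\pm)=\lambda I$. Then $a^2\ge1/2$, so we can choose $\phi$ with $\|A_+-A_-\|^2=L/(10\lambda)$. Take $A_0=A_+$.

For the second term, take $\phi=L/(40t)$ and $a$ close to $1$, so that $G_t(A_\pm)\succeq t^2I/4$ and $\|A_+-A_-\|\ge\phi$. Take $A_0=a\diag((1-\phi)I_2,I_{d-2})$. Its first two coordinates have variance at most $1/\phi$, so both divergences are at most $4\phi t=L/10$.

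The second term also covers $d^2/t$ when $d$ is bounded. We may now assume that $d$ is large.

\subsection{Proof of Theorem \ref{th:lower}: the term $d^2/t$}

We build two families of explosive filters that are hard to tell apart. We then make them stable by a perturbation that is almost invisible up to time $t+1$.

In this subsection, $T(\cdot)$ has $\ell=t+1$ block rows, and $\xi$ is a standard Gaussian vector of the appropriate size. For a small constant $c_0$ fixed below, set
\[
n=\lfloor c_0d\rfloor,\qquad\alpha=n/\ell,\qquad r=1+\alpha,\qquad\omega(z)=\frac{1-rz}{r-z}.
\]
Then $\|\omega\|_\infty=1$. Since $t\ge d^3$, we have $n\alpha\le1/d$ and $\ell(n\alpha)^2\le n$. For $\phi\in\R^n$, let
\[
u_k=(\cos\phi_k,\sin\phi_k)^\top,\qquad B_k=I_2+(\omega^{-1}-1)u_ku_k^\top,\qquad B_\phi=B_n\cdots B_1 .
\]

\medskip\noindent
\textbf{Step 1} (A mixture that resembles white noise). We construct a prior $\pi$ supported on
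\begin{equation}\label{eq:angles}
\sum_{k=1}^{n-1}(\phi_{k+1}-\phi_k)^2\le1
\end{equation}
and a set $\mathcal G\subset\R^{2\ell}$ of Gaussian measure at least $e^{-Cn}$. On $\mathcal G$, the $\pi$-mixture of the laws of $T(B_\phi)^{-1}\xi$ will have density at least $e^{-Cn}$ with respect to the standard Gaussian law.

Let $e\in\R^\ell$ be the unit vector proportional to $(r^{-s})_s$, and let $b=\sqrt{r^{2\ell}-1}\ge1$. For a scalar sequence $y$, put $q_0=0$ and $q_s=rq_{s-1}+y_s$. The entries of $T(\omega^{-1})y$ are $rq_s-q_{s-1}$, and $(rq_s-q_{s-1})^2-y_s^2=(r^2-1)(q_s^2-q_{s-1}^2)$. Summing over $s$,
\[
\|T(\omega^{-1})y\|^2=\|y\|^2+b^2\langle e,y\rangle^2 .
\]
For $y\in\R^{2\ell}$, let $y^{(k)}=T(B_k\cdots B_1)y$ and $g_{k+1}=\sum_se_sy^{(k)}_s\in\R^2$, with $y^{(0)}=y$. The vector $g_k$ depends only on $y$ and $\phi_1,\dots,\phi_{k-1}$. The density of $T(B_\phi)^{-1}\xi$ with respect to the standard Gaussian law is
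\begin{equation}\label{eq:dens}
r^{n\ell}\exp\Big(-\frac{b^2}2\sum_{k=1}^n(u_k^\top g_k)^2\Big).
\end{equation}

Let $\Pi$ be the projection onto $\operatorname{span}\{T(\omega^j)e:0\le j\le n\}\otimes\R^2$, and let
\[
\mathcal G=\{y:30\sqrt n\le\|g_1\|\le\|\Pi y\|\le31\sqrt n\}.
\]
For Gaussian $y$, the variables $\|g_1\|^2$ and $\|\Pi y\|^2-\|g_1\|^2$ are independent chi-squares, with $2$ and at most $2n$ degrees of freedom. So $\mathcal G$ has measure at least $e^{-Cn}$.

Fix $y\in\mathcal G$, and suppose that $|u_j^\top g_j|\le1/b$ for all $j\le k$. The matrix $S=T(B_k\cdots B_1)^{-1}$ is a contraction, and its symbol is a polynomial of degree at most $k$ in $\omega$. Hence $S(e\otimes v)$ lies in the range of $\Pi$ for all $v\in\R^2$. Since $y=Sy^{(k)}$, we also have $\|y^{(k)}-S^\top y\|^2\le\|y^{(k)}\|^2-\|y\|^2\le k$. Together these give $\|g_{k+1}\|\le\|\Pi y\|+\sqrt k\le32\sqrt n$. Moreover, $B_j$ changes only the component along $u_j$, so
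\[
\|g_{j+1}\|^2-\|g_j\|^2=(u_j^\top g_{j+1})^2-(u_j^\top g_j)^2 .
\]
It follows that $\|g_{k+1}\|^2\ge899n$ and $\sum_{j\le k}(u_j^\top g_{j+1})^2\le125n$.

Set $\phi_0=0$. Inductively, let $\phi_k^*$ be an angle nearest to $\phi_{k-1}$ whose direction is orthogonal to $g_k$. Call $\phi$ admissible if $|\phi_k-\phi_k^*|\le\iota:=1/(32b\sqrt n)$ for all $k$. By induction, an admissible $\phi$ has $|u_k^\top g_k|\le1/b$ for all $k$. Since $|\sin(\phi_{k+1}^*-\phi_k)|=|u_k^\top g_{k+1}|/\|g_{k+1}\|$, the sum in \eqref{eq:angles} is at most
\[
2\Big(\frac\pi2\Big)^2\frac{125}{899}+2n\iota^2<1 .
\]
We also have $|\phi_1|\le2$.

Let the prior have independent $N(0,1/n)$ increments $\phi_k-\phi_{k-1}$, conditioned on \eqref{eq:angles}. The admissible set has volume $(2\iota)^n$, and the prior density on it is at least $n^{n/2}e^{-Cn}$. So its prior mass is at least $e^{-Cn}b^{-n}$. On this set, \eqref{eq:dens} is at least $b^ne^{-n/2}$. This proves the claim.

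\medskip\noindent
\textbf{Step 2} (Two hypotheses). Use the variable $\zeta=\alpha z/(1-z)$, in which $\omega=(1-\zeta)/(r+\zeta)$. Let $\chi=(1-\zeta)^n$, $R=B_\phi(0)$ and $\Phi=\chi R^{-1}B_\phi$. Then $\Phi$ is a matrix polynomial in $\zeta$ of degree at most $n$, with $\Phi(0)=I$ and $\det\Phi=\chi\,(1+\zeta/r)^n$. Define the $7\times7$ filters
\[
\Xi_0=\diag(\Phi,\chi I_2,\chi^{-1}I_3),\qquad\Xi_1=\diag(\chi I_2,\Phi,\chi^{-1}I_3).
\]
Under hypothesis $i$, we draw $\phi$ from the prior and observe $T(\Xi_i)^{-1}\xi$. We claim that the two error probabilities of any test sum to at least $e^{-C_1n}$, for a universal $C_1$.

After a fixed invertible linear map, one pair of channels is $T(B_\phi)^{-1}T(R)\xi$ and the other five channels are white noise. Suppose first that $R$ is replaced by $I$. By Step 1, both mixture densities are then at least $e^{-Cn}$ on $\mathcal G\times\mathcal G\times\R^{3\ell}$, and the claim holds.

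For fixed $\phi$, let $\mu$ and $\nu$ be the laws without and with $R$. We have $\|R-I\|\le2n\alpha$. If $s_1,s_2$ are the eigenvalues of $RR^\top$, then
\[
\E_\nu\Big(\frac{d\mu}{d\nu}\Big)^2=\prod_{j=1,2}\big(1-(1-1/s_j)^2\big)^{-\ell/2}\le e^{Cn}.
\]
Hence $\mu(\mathcal E)^2\le e^{Cn}\nu(\mathcal E)$ for every event $\mathcal E$. By Jensen's inequality, the same holds for the mixtures. The claim follows.

\medskip\noindent
\textbf{Step 3} (Removing the explosive modes). Let
\[
w=u_n^\top R\Phi u_1=(r+\zeta)^n\vartheta(\omega),\qquad\vartheta(\omega)=u_n^\top(\omega B_n)\cdots(\omega B_1)u_1 .
\]
The polynomial $\vartheta$ is bounded by $1$ on the unit disc. By \eqref{eq:angles}, $\vartheta(0)=\prod_k\cos(\phi_{k+1}-\phi_k)\ge1/2$. Cauchy's estimates give $|\vartheta|\ge1/4$ for $|\omega|\le1/5$, and hence $|w|\ge1/4$ for $|\zeta-1|\le1/5$.

Let $p$ be the Taylor polynomial of $1/w$ at $\zeta=1$ of degree less than $n$, and let $\tilde p=(1-pw)/\chi$. Both are polynomials of degree less than $n$, bounded by $C^n$ on $|\zeta|\le2$, and
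\[
pw+\tilde p\chi=1 .
\]
For $2\times2$ matrices, $\operatorname{adj}\Phi=O_{\pi/2}^\top\Phi^\top O_{\pi/2}$. So $w=v_2^\top(\operatorname{adj}\Phi)v_1$ for constant vectors $v_1,v_2$ of norm at most $2$.

Let $M\ge4n$, and let $\sigma$ be the Taylor polynomial of $1/\chi$ at $\zeta=0$ of degree less than $2M$. Then $\sigma\chi=1+\zeta^{2M}q$ with $\deg q<n$, and the coefficients of $\sigma$ and $q$ are bounded by $C^M$. Consider
\[
\begin{pmatrix}\Phi&\zeta^Mqp\,(1+\zeta/r)^nv_1\\ \zeta^Mv_2^\top&\sigma-\zeta^{2M}q\tilde p\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\chi&\zeta^Mq\\ \zeta^M&\sigma\end{pmatrix}.
\]
By the identities above, their determinants are $(1+\zeta/r)^n$ and $1$. Modulo $\zeta^M$, they equal $\diag(\Phi,\chi^{-1})$ and $\diag(\chi,\chi^{-1})$.

Use the first matrix once and the second twice, and permute the channels. This gives polynomials $\tilde\Xi_i$ of degree at most $m=4M$, with $\tilde\Xi_i=\Xi_i$ modulo $\zeta^M$ and $\det\tilde\Xi_i=(1+\zeta/r)^n$.

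The function $\Delta=\tilde\Xi_i\Xi_i^{-1}-I$ vanishes to order $M$ at $0$ and is bounded by $C^M$ on $|\zeta|\le1/2$. The entries of $T(\zeta^j)$ are at most $\alpha^j\ell^{j-1}/(j-1)!$, so $\|T(\zeta^j)\|_F\le n^j/(j-1)!$. By Cauchy's estimates,
\[
\|T(\Delta)\|_F\le C^M\sum_{j\ge M}\frac{(2n)^j}{(j-1)!}\le(C'n/M)^M .
\]
The divergence of the law of $T(\Xi_i)^{-1}\xi$ from that of $T(\tilde\Xi_i)^{-1}\xi$ is $\frac12\|T(\Delta)\|_F^2$. Take $M=C_2n$ with $C_2$ a large integer. By Pinsker's inequality, these laws are then within $\frac18e^{-C_1n}$ in total variation. Now fix $c_0$ so that $7m\le d$ and $C_1n\le d/2$.

\medskip\noindent
\textbf{Step 4} (Realization by stable systems). Write $\tilde\Xi_i=I-\sum_{j=1}^mF_j\zeta^j$. For $\tau>0$, consider the system with blocks $x^1,\dots,x^m\in\R^7$ given by
\[
x^1_{s+1}=x^1_s+\alpha\sum_jF_jx^j_s+\eta^1_{s+1},\qquad x^j_{s+1}=x^j_s+\alpha x^{j-1}_s+\tau\eta^j_{s+1}\quad(j\ge2).
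\]
Let $y_s=x^1_s-x^1_{s-1}$. The trajectory is an invertible function of $(y,\eta^2,\dots,\eta^m)$, and this function does not involve the $F_j$. As $\tau\to0$, the density of this tuple converges pointwise to that of $T(\tilde\Xi_i)^{-1}\xi$ together with independent white noise. By Scheff\'e's lemma and dominated convergence, the mixtures converge in total variation.

Dividing $x^2,\dots,x^m$ by $\tau$ makes the noise standard. The resulting transition matrix $A'$ has top left block $I+\alpha F_1$. Block elimination gives
\[
\det(I-zA')=(1-z)^{7m}\det\tilde\Xi_i=(1-z)^{7m-n}(1-z/r)^n .
\]
So $A=a\diag(A',I_{d-7m})$ is stable for every $0<a<1$. Choose $\tau$ small, and then $a$ close to $1$. By Steps 2 and 3, the two error probabilities of any test between the resulting mixtures sum to at least $\frac12e^{-C_1n}$.

At $\zeta=0$, we have $\tr\Phi'=-n+n/r$ and $\tr(\chi I_2)'=-2n$. Hence $A_{11}+A_{22}$ takes a single value under each hypothesis, and the two values differ by $a\alpha n(1+1/r)>\alpha n$. An estimate within $\alpha n/4$ of $A$ therefore identifies the hypothesis. So for some matrix $A$ in the two families,
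\[
\PP_A(\|\hat A-A\|>\alpha n/4)\ge\tfrac14e^{-C_1n}>e^{-d}\ge\delta,\qquad\text{where }\alpha n\ge cd^2/t .
\]

\medskip\noindent
\textbf{Step 5} (The gramian). For $a$ close to $1$, all these matrices satisfy $|\det A|=a^dr^{-n}\ge e^{-2n\alpha}$. From $\Sigma_{s+1}-I=A\Sigma_sA^\top$, we get
\[
\tr\Sigma_{s+1}^{-1}\le-\log\det(I-\Sigma_{s+1}^{-1})\le\log\frac{\det\Sigma_{s+1}}{\det\Sigma_s}+4n\alpha .
\]
Let $j=\lfloor t/4\rfloor$, and average over $j\le s<2j$. Proposition \ref{prop:kappa}(i) gives
\[
\tr\Sigma_{2j}^{-1}\le\frac{\kappa_{2j}}{j}+4n\alpha\le\frac{Cd^2}t .
\]
Since $G_t\succeq(t/2)\Sigma_{2j}$, we conclude that $\lambda_{\min}(G_t)\ge ct^2/d^2\ge\lambda$. \qed

\end{document}
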